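\documentclass{amsart}
\usepackage{amssymb,amsfonts,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Sp}{\mathscr{S}}
\newcommand{\rk}{\operatorname{rk}}

\title{Satisfaction Probabilities and Their Order Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sp_k$ be the set of probabilities with which a uniformly random assignment
can satisfy a $k$-CNF formula. Tantau showed that $\Sp_k$ is well-ordered by
$>$. We show that its order type is $\omega^{\omega^{k-1}}+1$. More precisely,
the values in the positions $\omega^\alpha$, $\alpha\ge1$, are the dyadic
rationals in $[0,1)$ with fewer than $k$ ones in binary. For $k\ge2$ and
$m\ge1$, the values exceeding $2^{-m}$ have order type
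$\omega^{\omega^{k-2}\cdot m}$. We also describe every derived set of $\Sp_k$,
and we determine the corresponding order type for every finite constraint
language over a finite domain.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{satisfaction probability} $P(\phi)$ of a Boolean formula $\phi$ is the
fraction of assignments that make it true. For example,
$(x\vee y)\wedge(x\vee z)$ has satisfaction probability $5/8$. Here a
\emph{clause} is a finite set of literals on distinct variables, read as a
disjunction. A \emph{$k$-CNF} is a finite set of clauses of size at most $k$,
read as a conjunction. The empty clause is false and the empty formula is true.

Valiant \cite{Valiant} proved that computing $P(\phi)$ is $\#\mathrm P$-hard
already for $2$-CNFs. Nevertheless, Akmal and Williams \cite{AW} showed that for
fixed $k$ and a fixed rational $p$, one can decide whether $P(\phi)\ge p$ in
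polynomial time. Tantau \cite{Tantau} traced this to a property of the set of
values that $P$ can take.

\begin{defn}
The \emph{spectrum} $\Sp_k\subseteq[0,1]$ is the set
$\{P(\phi):\phi\text{ is a $k$-CNF}\}$.
\end{defn}

Tantau's Spectral Well-Ordering Theorem says that $\Sp_k$ contains no infinite
strictly increasing sequence. He also proved that $\Sp_k$ is closed. So the
spectrum can be listed in decreasing order,
\[ 1=x_0>x_1>x_2>\cdots>x_\omega>x_{\omega+1}>\cdots, \]
with $0$ as its last entry. We call $\xi$ the \emph{position} of $x_\xi$.
Throughout the paper, order types of sets of real numbers refer to the
decreasing order.

\subsection{Main Result}

How long is this list? For $k=1$ it is $1,\frac12,\frac14,\ldots,0$, of type
$\omega+1$. We claim no novelty for the order type when $k\le2$; compare
\cite{Tantau}. To our knowledge it was not known for any $k\ge3$. We determine
it for every $k$, together with the entry in each position that is a power of
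$\omega$.

\begin{thm}\label{main}
For every $k\ge1$, the set $\Sp_k$ has order type $\omega^{\omega^{k-1}}+1$.
Furthermore, suppose $1\le\alpha\le\omega^{k-1}$, and write
\begin{equation}\label{cnf}
\alpha=\omega^{k-1-s_1}+\cdots+\omega^{k-1-s_r},\qquad
0\le s_1\le\cdots\le s_r\le k-1.
\end{equation}
Then the element of $\Sp_k$ in position $\omega^\alpha$ is
\begin{equation}\label{pk}
p_k(\alpha):=1-\sum_{t=1}^r 2^{-(s_t+t-1)}.
\end{equation}
The numbers $p_k(\alpha)$ are exactly the dyadic rationals in $[0,1)$ whose
terminating binary expansion has fewer than $k$ ones.
\end{thm}

For $3$-CNFs, some of these entries are as follows.
\[
\begin{array}{c|ccccccc}
\text{position}&\omega&\omega^2&\omega^3&\omega^\omega&\omega^{\omega+1}&
\omega^{\omega\cdot2}&\omega^{\omega^2}\\ \hline
\text{value}&3/4&5/8&9/16&1/2&3/8&1/4&0
\end{array}
\]
Taking $s_1=\cdots=s_m=1$ in the theorem gives a simple special case.

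\begin{cor}
For $k\ge2$ and $m\ge1$, the set $\Sp_k\cap(2^{-m},1]$ has order type
$\omega^{\omega^{k-2}\cdot m}$.
\end{cor}

\subsection{Weighted Presentations}

Limit points of the spectrum come from short clauses. If $|C|<k$, we can replace
$C$ by the clauses $C\vee u_1,\ldots,C\vee u_n$, where the $u_i$ are new
variables. As $n$ grows, the probability returns to its old value from above. If
the new clauses are still short, the same can be done to each of them. This
suggests giving a clause of size $s<k$ the ordinal weight $\omega^{k-1-s}$.
Related ordinal rankings occur for monomial ideals; see Aschenbrenner and Pong
\cite{AP}.

One cannot just add the weights of all short clauses, because a clause may
follow from the others. We therefore introduce \emph{presentations}, in which
short clauses are imposed one at a time and each must exclude a new assignment.
Theorem~\ref{derived} says that the $\alpha$th derived set of $\Sp_k$ consists
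exactly of the probabilities of presentations of weight at least $\alpha$.
Theorem~\ref{main} then reduces to an extremal problem about presentations,
which we solve in Proposition~\ref{extremal}.

\subsection{Variant Results}

In Section~\ref{variants} we prove the analogue of Theorem~\ref{main} for
densities of independent sets in $k$-uniform hypergraphs. We then replace
clauses by an arbitrary finite set $\Gamma$ of relations on a finite domain. We
define an integer $d$, the \emph{depth} of $\Gamma$, which can be read off from
the relations. Apart from the trivial case $d=0$, the nonzero satisfaction
probabilities have order type exactly $\omega^{\omega^{d-1}}$
(Theorem~\ref{csp}).

\subsection{Computational Questions}

Tantau showed that, for fixed $k$ and $p$, deciding the strict inequality
$P(\phi)>p$ is NP-complete, NL-complete, or in $\mathrm{AC}^0$. In
Appendix~\ref{app} we combine his theorem with ours to show that the position of
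$p$ alone decides which case occurs. The problem is NL-hard exactly when this
position is a nonzero multiple of $\omega^\omega$. It falls in the NP-complete
case exactly when the position is a nonzero multiple of $\omega^{\omega^2}$.

\section{Limits of formulas}\label{limits}

We first set up a compactness statement for formulas. It uses sunflowers in the
sense of Erd\H{o}s and Rado \cite{ER}. Replacing a large sunflower by its core
is also the basic step in \cite{AW} and \cite{Tantau}.

A \emph{sunflower} in $\phi$ with \emph{core} $K$ and $r$ \emph{petals} is a
family of clauses $K\cup L_1,\ldots,K\cup L_r$ of $\phi$ in which the $L_i$ are
nonempty and no two of $K,L_1,\ldots,L_r$ share a variable.

\begin{defn}
A sequence $(\phi_n)$ of $k$-CNFs \emph{converges} to a $k$-CNF $\phi$ if:
\begin{enumerate}
\item[(L1)] Every clause of every $\phi_n$ contains a clause of $\phi$.
\item[(L2)] Every $K\in\phi$ either belongs to all $\phi_n$, or is the core of a
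sunflower in $\phi_n$ with $r_n\ge1$ petals, where $r_n\to\infty$.
\end{enumerate}
\end{defn}

\begin{lem}\label{conv}
Suppose that $(\phi_n)$ converges to $\phi$. Then:
\begin{enumerate}
\item $\phi$ implies every $\phi_n$, so $P(\phi)\le P(\phi_n)$.
\item Every clause of $\phi$ of size $k$ belongs to every $\phi_n$.
\item $P(\phi_n)\to P(\phi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from (L1). Part (2) follows from (L2), since petals are
nonempty. For (3), the difference $P(\phi_n)-P(\phi)$ is at most the sum over
$K\in\phi$ of the probability that $\phi_n$ is true and $K$ is false. This
probability is $0$ if $K\in\phi_n$. Otherwise the event requires all $r_n$
petals to be true, so its probability is at most $(1-2^{-k})^{r_n}$.
\end{proof}

\begin{prop}\label{compact}
Let $k\ge0$, and let $(\phi^1_n,\ldots,\phi^m_n)$ be a sequence of $m$-tuples of
$k$-CNFs over a countably infinite set $V$ of variables. After passing to a
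subsequence and applying a permutation of $V$ to each tuple, every coordinate
converges to a $k$-CNF.
\end{prop}

\begin{proof}
We induct on $k$, for all $m$ at once. Let $\nu(\phi)$ be the largest number of
nonempty clauses of $\phi$ no two of which share a variable. After passing to a
subsequence, each coordinate $i$ is of one of three kinds:
\begin{enumerate}
\item[(a)] every $\phi^i_n$ contains the empty clause;
\item[(b)] $1\le\nu(\phi^i_n)\to\infty$;
\item[(c)] no $\phi^i_n$ contains the empty clause, and $\nu(\phi^i_n)$ is
bounded.
\end{enumerate}
Coordinates of kinds (a) and (b) converge to $\{\emptyset\}$, however the
variables are permuted. If $k=0$, the formulas of kind (c) are empty, and we are
done.

Let $k\ge1$. In a formula of kind (c), the variables of a maximal family of
variable-disjoint clauses meet every clause, and their number is bounded. So
after permuting variables, one finite set $X$ meets every clause of every
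formula of kind (c). For a coordinate $i$ of that kind and a nonempty clause $K$
over $X$, put
\[ \phi^{i,K}_n=\{L: L\text{ is a clause over }V\setminus X
\text{ and }K\cup L\in\phi^i_n\}. \]
These form finitely many sequences of $(k-1)$-CNFs. By induction, after passing
to a subsequence and permuting only $V\setminus X$, each converges to a formula
$\phi^{i,K}$ over $V\setminus X$. Let $\phi^i$ consist of all clauses $K\cup L$
with $L\in\phi^{i,K}$. Conditions (L1) and (L2) for $\phi^i$ follow from the
same conditions for the $\phi^{i,K}$. By (L2), every clause of $\phi^i$ is
contained in a clause of $\phi^i_n$, so $\phi^i$ is a $k$-CNF.
\end{proof}

In particular we recover the two known properties of the spectrum.

\begin{cor}[Tantau \cite{Tantau}]\label{closed}
The set $\Sp_k$ is closed and contains no infinite strictly increasing sequence.
\end{cor}

\begin{proof}
By Proposition~\ref{compact} and Lemma~\ref{conv}, every sequence in $\Sp_k$ has
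a subsequence that converges to an element of $\Sp_k$ and whose terms are all at
least that element.
\end{proof}

\section{Presentations and their weights}\label{pres}

Fix $k\ge1$. Call a clause \emph{short} if it has size less than $k$.

\begin{defn}
A \emph{presentation} $\Pi=(\psi;C_1,\ldots,C_r)$, where $r\ge0$, consists of a
$k$-CNF $\psi$, called its \emph{base}, and a \emph{list} of short clauses, such
that no $C_t$ is implied by $\psi\wedge C_1\wedge\cdots\wedge C_{t-1}$. Its
\emph{formula} is $\psi\cup\{C_1,\ldots,C_r\}$, and $P(\Pi)$ is the satisfaction
probability of that formula. Its \emph{weight} is the ordinal sum
\[ w(\Pi)=\omega^{k-1-|C_1|}+\cdots+\omega^{k-1-|C_r|}, \]
taken in this order.
\end{defn}

A \emph{witness} for $C_t$ is an assignment that satisfies
$\psi,C_1,\ldots,C_{t-1}$ and falsifies $C_t$. By definition, every clause of
the list has one. In particular, the clauses of the list are distinct, and the
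empty clause can only come last. Hence $w(\Pi)\le\omega^{k-1}$.

\subsection{Operations on presentations}

Deleting clauses from the list always leaves a presentation, since the old
witnesses still work. We need three more specific operations.

\begin{lem}[Sorting]\label{sort}
One can delete clauses from the list of any presentation so that the weight is
unchanged and the sizes in the remaining list are nondecreasing.
\end{lem}

\begin{proof}
Suppose that $C_t$ is followed, somewhere in the list, by a strictly shorter
clause. Then the sum of the later terms of the weight is at least
$\omega^{k-|C_t|}$, and so it absorbs the term $\omega^{k-1-|C_t|}$. Delete
$C_t$ and repeat.
\end{proof}

After sorting, the terms of the weight are the terms of its Cantor normal form,
written with repetitions as in \eqref{cnf}.

\begin{lem}[Completion]\label{complete}
Let $\phi$ be a $k$-CNF that implies the formula of a presentation $\Pi$.
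Suppose that every clause of $\phi$ of size $k$ lies in the base of $\Pi$. Then
there is a presentation $\Pi'$ with $P(\Pi')=P(\phi)$ and $w(\Pi')\ge w(\Pi)$.
If $P(\Pi)\ne P(\phi)$, the inequality is strict.
\end{lem}

\begin{proof}
Go through the short clauses of $\phi$ one by one. Append each to the list
unless it is implied by the base and the current list. The resulting formula is
equivalent to $\phi$. If $P(\Pi)\ne P(\phi)$, at least one clause has been
appended, and adding a nonzero term on the right strictly increases an ordinal.
\end{proof}

\begin{lem}[Relaxation]\label{relax}
Let $\Pi=(\psi;C_1,\ldots,C_r)$ be a presentation with $r\ge1$. Put
$e=k-1-|C_r|$, and let $\beta$ be the weight of $(\psi;C_1,\ldots,C_{r-1})$, so
that $w(\Pi)=\beta+\omega^e$. Then there are presentations $\Pi_n$ such that
$P(\Pi_n)$ decreases strictly to $P(\Pi)$ and
\[ w(\Pi_n)=\begin{cases}\beta&\text{if }e=0,\\
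\beta+\omega^{e-1}\cdot n&\text{if }e\ge1.\end{cases} \]
\end{lem}

\begin{proof}
Take new variables $u_1,\ldots,u_n$, and replace $C_r$ by the $n$ clauses
$C_r\cup\{u_i\}$. If $e=0$, put these in the base. The witnesses for
$C_1,\ldots,C_{r-1}$ remain witnesses once all $u_i$ are set to true. If
$e\ge1$, put the new clauses at the end of the list. A witness for $C_r$ becomes
a witness for $C_r\cup\{u_i\}$ when $u_i$ is set to false and the other new
variables to true. So in both cases we have a presentation of the stated weight.

Let $q>0$ be the probability that a random assignment is a witness for $C_r$ in
$\Pi$. Then $P(\Pi_n)=P(\Pi)+2^{-n}q$.
\end{proof}

\subsection{The largest probability of a given weight}

\begin{lem}\label{binary}
The function $p_k$ of \eqref{pk} is strictly decreasing on
$1\le\alpha\le\omega^{k-1}$. Its values are the dyadic rationals in $[0,1)$ with
fewer than $k$ ones in binary.
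\end{lem}

\begin{proof}
We have $p_k(\omega^{k-1})=0$. For smaller $\alpha$ we have $s_1\ge1$. Put
$e_t=s_t+t-1$. This matches nondecreasing sequences $(s_t)$ of positive integers
bijectively with strictly increasing sequences $(e_t)$ of positive integers, and
$\sum_t2^{-e_t}$ is the binary expansion of $1-p_k(\alpha)\in(0,1)$.

Suppose $\alpha<\alpha'<\omega^{k-1}$. Then either the sequence for $\alpha'$
properly extends that for $\alpha$, or it has the smaller entry at the first
place where they differ. In both cases $1-p_k(\alpha')>1-p_k(\alpha)$. Finally,
\[ p_k(\alpha)=2^{-e_r}+
\sum_{\substack{1\le j<e_r\\ j\notin\{e_1,\ldots,e_{r-1}\}}}2^{-j}, \]
which has $e_r-r+1=s_r$ ones. So the restriction $s_r\le k-1$ says exactly that
there are fewer than $k$ ones.
\end{proof}

\begin{prop}\label{extremal}
For $1\le\alpha\le\omega^{k-1}$, the maximum of $P(\Pi)$ over presentations of
weight at least $\alpha$ is $p_k(\alpha)$. It is attained by a presentation of
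weight $\alpha$ with no negated variables.
\end{prop}

\begin{proof}
Let $\Pi$ have weight $\gamma\ge\alpha$. Let $C_1,\ldots,C_r$ be its list after
sorting, and put $s_t=|C_t|$. Let $E_t$ be the event that $C_1,\ldots,C_{t-1}$
are true and $C_t$ is false. Take a witness for $C_t$, and keep its values on
the variables of $C_t$ and on one true literal from each of
$C_1,\ldots,C_{t-1}$. This fixes at most $s_t+t-1$ variables and forces $E_t$.
The events $E_t$ are disjoint, and each falsifies the formula of $\Pi$.
Therefore
\[ P(\Pi)\le1-\sum_{t=1}^r2^{-(s_t+t-1)}=p_k(\gamma)\le p_k(\alpha). \]

For attainment we use the empty base. If $\alpha=\omega^{k-1}$, let the list
consist of the empty clause. Otherwise write $\alpha$ as in \eqref{cnf} and put
\[ C_t=\{y_1,\ldots,y_{s_t-1},z_t\}\qquad(1\le t\le r). \]
Since the $s_t$ are nondecreasing, $E_t$ holds exactly when
$y_1,\ldots,y_{s_t-1},z_t$ are false and $z_1,\ldots,z_{t-1}$ are true. So this
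is a presentation of weight $\alpha$, and equality holds above.
\end{proof}

\section{Facts about ordinals and derived sets}\label{order}

The facts in this section are standard; we include proofs of the forms we use.
For a compact metric space $X$, put $X^{(0)}=X$, let $X^{(\alpha+1)}$ be the set
of limit points of $X^{(\alpha)}$, and take intersections at limit ordinals.
These \emph{derived sets} are closed. If $X$ is countable, every $x\in X$ has a
\emph{rank} $\rk(x)$, the largest $\alpha$ with $x\in X^{(\alpha)}$. Each point
has a neighbourhood in which all other points have smaller rank.

Call a subset of $[0,1]$ \emph{descending} if it contains no infinite strictly
increasing sequence. Such a set is countable. A \emph{nonzero multiple} of
$\omega^\alpha$ means an ordinal $\omega^\alpha\cdot\eta$ with $\eta\ge1$.

\begin{prop}\label{positions}
Let $A$ be a nonempty descending set and $K$ its closure. Then $K$ is
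descending. List it in decreasing order as $(x_\xi)_{\xi\le\tau}$, and let
$\alpha\ge1$.
\begin{enumerate}
\item $x_\xi\in K^{(\alpha)}$ if and only if $\xi$ is a nonzero multiple of
$\omega^\alpha$.
\item If $K^{(\alpha)}$ is nonempty with maximum $q$, then
$q=x_{\omega^\alpha}$, and $A\cap(q,1]$ has order type $\omega^\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
If $y_1<y_2<\cdots$ lay in $K$, each interval $(y_{2i-1},y_{2i+1})$ would meet
$A$, giving an increasing sequence in $A$. So $K$ is descending. As $K$ is
closed, $x_\lambda=\inf_{\xi<\lambda}x_\xi$ for every limit ordinal
$\lambda\le\tau$. Thus $\xi\mapsto x_\xi$ is a continuous bijection from the
compact space $\tau+1$ onto $K$, and hence a homeomorphism. Part (1) is now the
usual description of the derived sets of an ordinal; see
\cite[\S8.6]{Semadeni}. It gives $q=x_{\omega^\alpha}$.

The set $A$ contains every isolated point of $K$. So $A\cap(q,1]$ contains
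$\{x_{\xi+1}:\xi<\omega^\alpha\}$ and is contained in
$\{x_\xi:\xi<\omega^\alpha\}$. Both sets have type $\omega^\alpha$.
\end{proof}

The next two propositions are needed only in Section~\ref{variants}.

\begin{prop}\label{maps}
Let $f:X\to Y$ be a continuous surjection of compact metric spaces. Then
$Y^{(\alpha)}\subseteq f(X^{(\alpha)})$ for all $\alpha$. If $f$ has finite
fibres, equality holds.
\end{prop}

\begin{proof}
We induct on $\alpha$. A point $y\in Y^{(\alpha+1)}$ is the limit of distinct
points of $Y^{(\alpha)}$. These have preimages in $X^{(\alpha)}$, and any limit
point of those preimages lies in $X^{(\alpha+1)}$ and maps to $y$. For $y$ in a
limit stage $Y^{(\alpha)}$, intersect the nested nonempty compact sets
$f^{-1}(y)\cap X^{(\beta)}$, $\beta<\alpha$.

Now let the fibres be finite. If distinct points $x_n\in X^{(\alpha)}$ tend to
$x$, then $f(x_n)\ne f(x)$ for all large $n$. This gives the reverse inclusion
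at successor stages. At limit stages it is immediate.
\end{proof}

\begin{prop}\label{averages}
Let $K_1,\ldots,K_m$ be closed descending sets, and let
$\sigma:\prod_iK_i\to[0,1]$ take the average of the coordinates.
\begin{enumerate}
\item The map $\sigma$ has finite fibres, and its image is closed and
descending.
\item If $\rho$ is $0$ or a power of $\omega$, and all points of all $K_i$ have
rank at most $\rho$, then all points of the image have rank at most
$\rho\cdot m$.
\end{enumerate}
\end{prop}

\begin{proof}
Any sequence of distinct tuples has a subsequence that is nonincreasing in every
coordinate. Along it $\sigma$ strictly decreases. Together with compactness,
this proves (1).

Let $\oplus$ denote the natural sum of ordinals, which adds Cantor normal forms
coefficientwise and is strictly increasing in each argument. Near a tuple
$(x_1,\ldots,x_m)$, every other tuple has a strictly smaller value of
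$\rk(x_1)\oplus\cdots\oplus\rk(x_m)$. By induction on this natural sum, it
bounds the rank of the tuple. It is at most $\rho\cdot m$, so (2) follows from
Proposition~\ref{maps}.
\end{proof}

\section{The order type of the spectrum}\label{proof}

We can now identify all derived sets of $\Sp_k$.

\begin{thm}\label{derived}
For every $k\ge1$ and every ordinal $\alpha$,
\[ \Sp_k^{(\alpha)}=\{P(\Pi):\Pi\text{ is a presentation with }
w(\Pi)\ge\alpha\}. \]
\end{thm}

We prove the two inclusions separately.

\begin{prop}\label{lower}
Every presentation $\Pi$ satisfies $P(\Pi)\in\Sp_k^{(w(\Pi))}$.
\end{prop}

\begin{proof}
We induct on the weight. Weight $0$ is trivial. Otherwise take $\beta$, $e$ and
$\Pi_n$ from Lemma~\ref{relax}. Each $\Pi_n$ has smaller weight than $\Pi$.

If $e=0$, the numbers $P(\Pi_n)$ lie in $\Sp_k^{(\beta)}$ and decrease strictly
to $P(\Pi)$. So $P(\Pi)\in\Sp_k^{(\beta+1)}$.

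If $e\ge1$, then for each $j$ the closed set
$\Sp_k^{(\beta+\omega^{e-1}\cdot j)}$ contains $P(\Pi_n)$ for all $n\ge j$, and
hence contains $P(\Pi)$. The intersection of these sets over all $j$ is
$\Sp_k^{(\beta+\omega^e)}$.
\end{proof}

\begin{prop}\label{upper}
Every $p\in\Sp_k^{(\alpha)}$ is the probability of a presentation of weight at
least $\alpha$.
\end{prop}

\begin{proof}
We induct on $\alpha$. For $\alpha=0$, use a formula of probability $p$ as the
base, with the empty list.

We will twice use the following observation. Let $\Pi_n$ be presentations with
$P(\Pi_n)\to p$. By Proposition~\ref{compact}, after passing to a subsequence
and renaming variables, their formulas converge to a $k$-CNF $\phi$. Since lists
contain only short clauses, Lemma~\ref{conv} gives:
\begin{itemize}
\item[$(*)$] $P(\phi)=p$; the formula $\phi$ implies the formula of each
$\Pi_n$; and every clause of $\phi$ of size $k$ lies in the base of each
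$\Pi_n$.
\end{itemize}

Suppose first that $\alpha=\beta+1$. Then $p$ is a limit of other points of
$\Sp_k^{(\beta)}$. By induction there are presentations $\Pi_n$ of weight at
least $\beta$ with $P(\Pi_n)\to p$ and $P(\Pi_n)\ne p$. Take $\phi$ as in $(*)$.
Lemma~\ref{complete} turns any term of the subsequence into a presentation of
probability $p$ and weight at least $\beta+1$.

Now let $\alpha$ be a limit ordinal. No weight exceeds $\omega^{k-1}$, so if
$\alpha>\omega^{k-1}$, then $\Sp_k^{(\alpha)}$ is empty by the inductive
hypothesis for $\omega^{k-1}+1$. Otherwise split off the last term of the Cantor
normal form, and write $\alpha=\beta+\omega^e$. Here $1\le e\le k-1$, and all
terms of $\beta$ are at least $\omega^e$. By induction, for every $n$ there is a
presentation $\Pi_n$ with
\[ P(\Pi_n)=p,\qquad w(\Pi_n)\ge\beta+\omega^{e-1}\cdot n. \]
We may assume that all these weights are less than $\alpha$, as otherwise we are
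done. Take $\phi$ as in $(*)$, and let $v$ be its number of variables. Choose a
term $\Pi_n$ of the subsequence with $n>3^v$, and let $\psi$ be its base.

Sort the list of $\Pi_n$ by Lemma~\ref{sort}. The sorted list begins with
clauses $B_1,\ldots,B_j$ of total weight $\beta$. These are followed by at least
$n$ distinct clauses of size $k-e$. There are only $3^v$ clauses over the
variables of $\phi$. So one of these $n$ clauses, say $C$, contains a literal
$\ell$ whose variable does not occur in $\phi$. Put $C'=C\setminus\{\ell\}$.

The formula $\phi$ implies $C$, and any assignment satisfying $\phi$ can be
changed to falsify $\ell$ without affecting $\phi$ or $C'$. Hence $\phi$ implies
$C'$. On the other hand, $\psi\wedge B_1\wedge\cdots\wedge B_j$ does not imply
$C$, so it does not imply $C'$. Since $|C'|=k-1-e$, it follows that
\[ (\psi;B_1,\ldots,B_j,C') \]
is a presentation of weight $\beta+\omega^e=\alpha$. Its formula is implied by
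$\phi$, and its base contains the clauses of $\phi$ of size $k$.
Lemma~\ref{complete} now gives a presentation of probability $p$ and weight at
least $\alpha$.
\end{proof}

Propositions~\ref{lower} and \ref{upper} together prove Theorem~\ref{derived}.

\begin{proof}[Proof of Theorem~\ref{main}]
By Corollary~\ref{closed}, the set $\Sp_k$ is closed and descending. Let
$1\le\alpha\le\omega^{k-1}$. By Theorem~\ref{derived} and
Proposition~\ref{extremal}, the maximum of $\Sp_k^{(\alpha)}$ is $p_k(\alpha)$.
By Proposition~\ref{positions}, its position is $\omega^\alpha$. In particular,
the last element $0=p_k(\omega^{k-1})$ has position $\omega^{\omega^{k-1}}$,
which gives the order type. The description by binary digits is
Lemma~\ref{binary}.
\end{proof}

\section{Variants for hypergraphs and constraint languages}\label{variants}

\subsection{Independent sets}

A set of vertices of a hypergraph is \emph{independent} if it contains no edge.
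Let $\mathscr I_k$ be the set of numbers $i(H)/2^{|V(H)|}$, where $H$ is a
finite $k$-uniform hypergraph and $i(H)$ counts its independent sets.

\begin{thm}
For $k\ge1$ and $1\le\alpha\le\omega^{k-1}$, the set
$\mathscr I_k\cap(p_k(\alpha),1]$ has order type $\omega^\alpha$. In particular,
$\mathscr I_k$ has order type $\omega^{\omega^{k-1}}$.
\end{thm}

\begin{proof}
Call a formula \emph{positive} if it has no negated variables. Taking
complements of independent sets shows that $\mathscr I_k$ is the set of
probabilities of positive formulas whose clauses all have size $k$. Let
$K\subseteq\Sp_k$ be its closure.

In any positive $k$-CNF, replace each short clause $C$ by a sunflower with core
$C$ and $n$ petals, each made of $k-|C|$ new variables. The resulting formulas
converge to the original one. So $K$ contains the probability of every positive
$k$-CNF.

The construction in Lemma~\ref{relax} preserves positivity. Hence the proof of
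Proposition~\ref{lower} shows that $P(\Pi)\in K^{(w(\Pi))}$ for every positive
presentation $\Pi$. By Proposition~\ref{extremal}, we get
$p_k(\alpha)\in K^{(\alpha)}\subseteq\Sp_k^{(\alpha)}$. Thus $p_k(\alpha)$ is
the maximum of $K^{(\alpha)}$, and Proposition~\ref{positions} applies. The last
statement follows because $0\notin\mathscr I_k$.
\end{proof}

\subsection{Arbitrary constraint languages}

Fix a finite set $D$ with $|D|\ge2$. A \emph{constraint language} $\Gamma$ is a
finite set of relations on $D$. An \emph{instance} of $\Gamma$ is a finite
conjunction of constraints $R(z_1,\ldots,z_r)$, each with $R\in\Gamma$ and with
distinct variables $z_i$. To allow repeated variables, add to $\Gamma$ the
relations obtained by identifying coordinates. Let $\Sp(\Gamma)$ be the set of
satisfaction probabilities of instances under uniformly random assignments, and
let $K(\Gamma)$ be its closure.

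A relation $R\subseteq D^r$ is \emph{full} if $R=D^r$, and \emph{proper} if it
is neither full nor empty. For a set $I$ of coordinates and $a\in D^I$, let
$R_a$ be the relation on the other coordinates obtained by substituting $a$.

\begin{defn}
Let $R$ be proper, and let $I$ be a nonempty proper subset of its coordinates
such that $R_g$ is full for some $g\in D^I$. Then every proper relation $R_b$
with $b\in D^I$ is called a \emph{residue} of $R$. Let $\partial\Gamma$ be the
set of all residues of the proper relations in $\Gamma$. The \emph{depth}
$d(\Gamma)$ is the least $d\ge0$ such that $\partial^d\Gamma$ contains no proper
relation.
\end{defn}

Taking a residue lowers the arity, so the depth is at most the largest arity in
$\Gamma$. If $d(\Gamma)=0$, then $\Sp(\Gamma)\subseteq\{0,1\}$.

\begin{thm}\label{csp}
If $d=d(\Gamma)\ge1$, then $\Sp(\Gamma)\setminus\{0\}$ is descending, with order
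type $\omega^{\omega^{d-1}}$.
\end{thm}

For the upper bound we cover each initial segment by a monotone image of a
finite product of simpler well-ordered sets. For the lower bound we exhibit
iterated limit points. Altman \cite{Altman} used this pair of techniques to
determine the order type of the defects of integer complexity. The covering
comes from the next lemma, whose form for $k$-CNFs is due to Hirsch
\cite{Hirsch}.

\begin{lem}\label{implicant}
For every $r\ge0$ and $\varepsilon>0$ there is an integer $h$, depending only on
$r$, $\varepsilon$ and $D$, with the following property. Suppose a conjunction
of constraints of arity at most $r$ has satisfaction probability at least
$\varepsilon$. Then some assignment to at most $h$ variables makes every
constraint identically true.
\end{lem}

\begin{proof}
We induct on $r$; the case $r=0$ is trivial. Discard the constraints that are
already identically true. Among the others choose a maximal variable-disjoint
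family, say of size $t$. Then $(1-|D|^{-r})^t\ge\varepsilon$, which bounds $t$.
The at most $rt$ variables of this family meet every remaining constraint. By
averaging, some assignment to them leaves a conditional satisfaction probability
of at least $\varepsilon$. After it all arities are at most $r-1$, and the
inductive hypothesis applies.
\end{proof}

\begin{prop}\label{cspupper}
If $d=d(\Gamma)\ge1$, then $K(\Gamma)$ is descending and all its positive points
have rank less than $\omega^{d-1}$. Consequently all its points have rank at
most $\omega^{d-1}$.
\end{prop}

\begin{proof}
We induct on $d$. Put $L=K(\partial\Gamma)\cup\{0\}$. This set is closed and
descending, and its points have rank at most $\rho$, where $\rho=0$ if $d=1$ and
$\rho=\omega^{d-2}$ if $d\ge2$.

Fix $\varepsilon>0$, and take $h$ from Lemma~\ref{implicant}. Given an instance
$\Phi$ with $P(\Phi)\ge\varepsilon$, choose a set $X$ of variables and an
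assignment $g\in D^X$ that makes all constraints identically true. Adding unused
variables if necessary, we may assume $|X|=h$. Let $b\in D^X$ be any assignment.
By the choice of $g$, substituting $b$ turns each constraint into one that is
identically true, identically false, or given by a relation in $\partial\Gamma$.
So the conditional satisfaction probability given $b$ lies in $L$.

Thus $P(\Phi)$ is an average of $m=|D|^h$ elements of $L$. By
Proposition~\ref{averages}, the set $K(\Gamma)\cap(\varepsilon,1]$ lies in a
closed descending set whose points have rank at most
$\rho\cdot m<\omega^{d-1}$. Since $\varepsilon$ was arbitrary, the proposition
follows.
\end{proof}

\begin{prop}\label{csplower}
If $d=d(\Gamma)\ge1$, then $K(\Gamma)^{(\omega^{d-1})}$ is nonempty.
\end{prop}

\begin{proof}
Some single relation $R\in\Gamma$ has $d(\{R\})=d$, so we may assume
$\Gamma=\{R\}$. Write $K=K(\Gamma)$. Conjoining instances on disjoint variables
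shows that $K$ is closed under multiplication. We induct on $d$. If $d=1$, a
single constraint has probability strictly between $0$ and $1$, and its powers
accumulate at $0$.

Let $d\ge2$ and $\beta=\omega^{d-2}$. Choose $I$, $g$ and $b$ such that $R_g$ is
full and the residue $R_b$ has depth $d-1$. For an instance $\Psi$ of $\{R_b\}$
and $a\in D^I$, let $\Psi_a$ result from replacing $R_b$ by $R_a$ throughout.
Let $T$ be the closure of the set of all tuples $(P(\Psi_a))_{a\in D^I}$. It
lies in $\prod_aK(\{R_a\})$, whose factors are closed and descending by
Proposition~\ref{cspupper}, or trivially in depth $0$. Projection to the
coordinate $b$ maps $T$ onto $K(\{R_b\})$. By induction and
Proposition~\ref{maps}, the set $T^{(\beta)}$ is nonempty.

The average of the numbers $P(\Psi_a)$ is the probability of an instance of
$\{R\}$. Indeed, take one tuple of new variables indexed by $I$, and use it to
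fill the coordinates in $I$ in every constraint of $\Psi$. So the averaging map
$\sigma$ sends $T$ into $K$. It is positive on $T$, because the coordinate $g$
is always $1$. It has finite fibres by Proposition~\ref{averages}. By
Proposition~\ref{maps}, there is therefore a positive point $p\in K^{(\beta)}$.

We claim that $p^n\in K^{(\beta\cdot n)}$ for all $n\ge1$. Suppose this holds
for $n$. Multiplication by any positive $z\in K$ embeds $K$ in itself, so
$zp^n\in K^{(\beta\cdot n)}$. Thus multiplication by $p^n$ embeds
$K\setminus\{0\}$, a neighbourhood of $p$ in $K$, into $K^{(\beta\cdot n)}$.
Taking $\beta$th derived sets gives $p^{n+1}\in K^{(\beta\cdot n+\beta)}$, as
claimed. The nested compact sets $K^{(\beta\cdot n)}$ are therefore nonempty,
and so is their intersection $K^{(\omega^{d-1})}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{csp}]
By Propositions~\ref{cspupper} and \ref{csplower}, the set $\Sp(\Gamma)$ is
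descending and $K(\Gamma)^{(\omega^{d-1})}=\{0\}$. Now apply part (2) of
Proposition~\ref{positions}.
\end{proof}

The residues of a clause are the nonempty shorter clauses contained in it. So
$k$-CNFs have depth $k$, in agreement with Theorem~\ref{main}. Here are two
other cases.

\begin{cor}
We have:
\begin{enumerate}
\item Fix $k,q\ge2$. Consider the probability that a uniformly random
$q$-colouring of a $k$-uniform hypergraph has no monochromatic edge. Its nonzero
values have order type $\omega^{\omega^{k-2}}$.
\item Let $H$ be a finite graph, with loops allowed, whose adjacency relation is
proper. The nonzero homomorphism densities of finite simple graphs in $H$ have
order type $\omega^\omega$ if some vertex of $H$ is adjacent to all vertices,
itself included. Otherwise they have order type $\omega$.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), at least two coordinates must be fixed to make the relation full. So its
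residues are the relations ``not all coordinates equal $c$'' of arities
$1,\ldots,k-2$. Such a relation has depth equal to its arity, so the language
has depth $k-1$.

In (2), a residue can exist only if there is a vertex as described. If there is
one, then every neighbourhood is nonempty and some neighbourhood is not full, so
a residue does exist. Residues are unary, so the depth is $2$ in this case and
$1$ otherwise.
\end{proof}

\appendix

\section{The trichotomy of T. Tantau}\label{app}

Fix $k\ge1$ and $p\in[0,1]$, and consider the problem of deciding whether a
given $k$-CNF $\phi$ has $P(\phi)>p$. Say that there is \emph{room for $t$-SAT}
at $p$ if some $k$-CNF of probability $p$ has a clause of size at most $k-t$
that is not implied by its other clauses.

\begin{thm}[Tantau \cite{Tantau}]\label{tri}
The problem is NP-complete if there is room for $3$-SAT at $p$. It is
NL-complete if there is room for $2$-SAT but not for $3$-SAT. In all other cases
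it lies in $\mathrm{AC}^0$.
\end{thm}

Theorem~\ref{derived} turns this condition on formulas into a condition on the
spectrum alone.

\begin{prop}\label{room}
For $t\ge1$, there is room for $t$-SAT at $p$ if and only if
$p\in\Sp_k^{(\omega^{t-1})}$.
\end{prop}

\begin{proof}
Suppose there is room. Take the distinguished clause as the list and the other
clauses as the base. This is a presentation of weight at least $\omega^{t-1}$,
and Theorem~\ref{derived} applies.

Conversely, let $(\psi;C_1,\ldots,C_r)$ have probability $p$ and weight at least
$\omega^{t-1}$. Then $|C_j|\le k-t$ for some $j$. The later clauses might imply
$C_j$, so we weaken them. Let $\psi'$ consist of the clauses of $\psi$, the
clauses $C_1,\ldots,C_{j-1}$, and the clauses
\[ C_i\cup\{\neg\ell\}\qquad(i>j,\ \ell\in C_j\setminus C_i). \]
All have size at most $k$. On assignments satisfying $C_j$, the new clauses are
together equivalent to $C_{j+1}\wedge\cdots\wedge C_r$. Hence
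$P(\psi'\cup\{C_j\})=p$. On assignments falsifying $C_j$, the new clauses are
all true. So a witness for $C_j$ satisfies $\psi'$, and $\psi'$ does not imply
$C_j$.
\end{proof}

Combining Theorem~\ref{tri} with Propositions~\ref{room} and \ref{positions}
gives the following.

\begin{cor}
Let $p\in\Sp_k$ have position $\xi$. Deciding whether a $k$-CNF has $P(\phi)>p$
is NP-complete if $\xi$ is a nonzero multiple of $\omega^{\omega^2}$. It is
NL-complete if $\xi$ is a nonzero multiple of $\omega^\omega$ but not of
$\omega^{\omega^2}$. For all other $\xi$, and for $p\notin\Sp_k$, it lies in
$\mathrm{AC}^0$.
\end{cor}

\end{document}
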